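\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\providecommand{\norm}[1]{\|#1\|}
\providecommand{\ip}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\NL}{\mathcal{N}}

\title{On the Global Stability of the Charney--Hasegawa--Mima Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Charney--Hasegawa--Mima equation governs Rossby waves in a rotating fluid layer with finite deformation radius, and drift waves in a magnetized plasma. On $\R^2$ it is a quadratic, quasilinear dispersive equation whose linear waves form caustics and decay only like $t^{-2/3}$.

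We prove that the rest state is globally stable. Small, smooth and localized solutions decay at the linear rate and scatter, and to leading order they are a universal product of two Airy functions travelling westward. The proof rests on a null structure that holds modulo the resonance function, and on an energy estimate that does not need integrable decay of the velocity gradient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The large scale motion of a shallow, rapidly rotating fluid layer is determined by the transport of its potential vorticity. If the Coriolis parameter depends linearly on the latitude $x_2$, one obtains
\begin{equation}\label{CHM0}
\partial_tq+u\cdot\nabla q+\beta u_2=0,\qquad u=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi),\qquad q=\Delta\psi-\mu\psi,
\end{equation}
for $q:\R\times\R^2\to\R$, see \cite{Ch,Ped}. The length $\mu^{-1/2}$ is the Rossby deformation radius, and $-\mu\psi$ accounts for the motion of the free surface. Hasegawa and Mima \cite{HM} derived the same equation for drift waves in a plasma. It is known as the \emph{Charney--Hasegawa--Mima equation}, and is a basic model of wave turbulence in both fields \cite{CNQ}. The idealization $\mu=0$, in which the surface is a rigid lid, is the $\beta$-plane equation.

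We study the case $\mu>0$, $\beta\neq0$. By rescaling we may take $\mu=\beta=1$, so that
\begin{equation}\label{CHM}
\partial_tq+u\cdot\nabla q=i\Lambda(D)q,\qquad \Lambda(\xi)=\frac{\xi_1}{1+|\xi|^2},\qquad u=-\nabla^\perp(1-\Delta)^{-1}q .
\end{equation}
Smooth solutions are global, for the same reason as for the 2d Euler equation, but that argument allows double exponential growth of their derivatives. The question is whether the dispersion of Rossby waves brings a disturbed fluid back to rest.

\subsection{Main Result}
We show that it does if the disturbance is small, and we determine the asymptotic shape of the solution. Let
\[
\mathcal A(y):=12^{-1/6}\,\mathrm{Ai}\Big(-\frac{y_1+\sqrt3y_2}{12^{1/3}}\Big)\,\mathrm{Ai}\Big(-\frac{y_1-\sqrt3y_2}{12^{1/3}}\Big).
\]

\begin{thm}\label{thm0}
There are $N\geq1$ and $\e_0>0$ with the following property. If
\begin{equation}\label{data}
\norm{q_0}_{H^N}+\norm{\ip x^Nq_0}_{L^2}\leq\e\leq\e_0,
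\end{equation}
then the global solution of \eqref{CHM} with $q(0)=q_0$ scatters, and decays at the linear rate: $\norm{q(t)}_{L^\infty}\lesssim\e\ip t^{-2/3}$. Moreover, uniformly in $x\in\R^2$ and $t\geq1$,
\begin{equation}\label{airy}
q(t,x)=\frac1{t^{2/3}}\Big(\int_{\R^2}q_0\Big)\,\mathcal A\Big(\frac{x+te_1}{t^{1/3}}\Big)+O(\e t^{-0.67}).
\end{equation}
\end{thm}

The precise version, which includes uniform Sobolev bounds, is Theorem \ref{thm}. By \eqref{airy} the rate $t^{-2/3}$ is sharp whenever $\int q_0\ne0$. By scaling, the theorem applies to \eqref{CHM0} with an arbitrary Schwartz datum and any $\mu>0$, once $|\beta|$ is large. Since $q+x_2$ is transported, it also shows that the particle starting at $x$ settles at the latitude $x_2+q_0(x)$.

We have not tried to lower $N$. The threshold of smallness for \eqref{CHM0} depends on $\mu$, and we make no claim about the limit $\mu\to0$.

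\subsection{Background}
For the Cauchy problem for \eqref{CHM0} see \cite{GH,Pau}. The equation has localized travelling waves \cite{LR}, so large solutions need not disperse. On the torus it has small quasi-periodic solutions \cite{GZ}. To our knowledge, no decay or scattering result was available in the plane for $\mu>0$.

The closest earlier work concerns $\mu=0$. Elgindi and Widmayer \cite{EW} proved stability for arbitrarily long polynomial times, and Pusateri and Widmayer \cite{PW} proved global stability and scattering. Global stability by dispersion is also known for the 3d Euler--Coriolis system \cite{GPW,RT}. In all these problems the linear waves decay at the critical rate $t^{-1}$. For $\mu>0$ the Hessian of $\Lambda$ vanishes on a curve, so that even the velocity decays only like $t^{-5/6}$. The same slow rate was overcome in \cite{DIP,DIPP} for the 2d Euler--Maxwell and gravity-capillary systems, with the help of their rotation invariance. Equation \eqref{CHM} has neither this symmetry nor the scaling symmetry of the case $\mu=0$.

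\subsubsection*{Energy Estimates without Integrable Decay}
When $\norm{\nabla u}_{L^\infty}\lesssim\e t^{-1}$, Gr\"onwall's inequality gives slow growth of all Sobolev norms. For \eqref{CHM} it gives $\exp(C\e t^{1/6})$ at best. Our substitute uses that short waves are almost stationary. Most of the strain acting on them oscillates in time, and can be removed by a normal form in the sense of Shatah \cite{Sh}. What remains is carried by nearly zonal waves, for which $|\xi_1|\ll|\xi|$. This part is essentially a shear, hence small in an anisotropic Sobolev norm. It also sweeps past any slow observer in a short time. We exploit this with a version of Alinhac's ghost weight \cite{Al}, defined by an optimization over slow paths.

\subsubsection*{Resonances and Null Structure}
We use the language of space-time resonances \cite{GMS}. The proof in \cite{PW} relies on the fact that, for $\mu=0$, the symmetrized nonlinearity vanishes to second order whenever the two inputs have the same group velocity. This fails for $\mu>0$, because the group velocity folds along the caustic. We show instead that the symbol has the form $\alpha\Phi+b\cdot\nabla\Phi$, where $\Phi$ is the resonance function. This is related to two classical facts: the shape of the resonance curves \cite{LG}, and the vanishing of the resonant forcing of zonal flows \cite{ZP}.

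The time derivative of the profile is now too large for the usual integration by parts in time. We therefore measure the modulation of the solution, in the spirit of Bourgain \cite{Bo}. The required multilinear estimates follow from an explicit bound on all level sets of $\Phi$. A last small gain comes from a $TT^*$ argument, an idea that we take from \cite{PW,DIP,DIPP}. We derive the curvature that it needs from the fact that the resonance curves are closed.

\subsection{Plan of the Article}
Section \ref{sec:setup} introduces the norms, reduces the theorem to an energy estimate and a weighted estimate, and describes the null structure. The energy estimate is proved in Section \ref{sec:energy}, and the weighted estimate in Sections \ref{sec:I} and \ref{sec:II}. Section \ref{sec:low} treats low frequencies and proves \eqref{airy}. Section \ref{sec:aux} contains the auxiliary lemmata.

\section{Setup}\label{sec:setup}
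We normalize the Fourier transform so that products become convolutions, and write $\eta\wedge\zeta=\eta_1\zeta_2-\eta_2\zeta_1$. Throughout,
\[
\xi=\eta+\zeta,\qquad a=\xi/2,\qquad p=(\eta-\zeta)/2,\qquad\rho=|a|+|p|,\qquad v=\nabla\Lambda.
\]
Symmetrizing the nonlinearity gives $-u\cdot\nabla q=\NL(q,q)$, where $\wh{\NL(q_1,q_2)}(\xi)=\int m\,\wh q_1(\eta)\wh q_2(\zeta)\,d\eta$ and
\begin{equation}\label{m}
m=-\frac{\eta\wedge\zeta}2\Big(\frac1{\ip\eta^2}-\frac1{\ip\zeta^2}\Big)=-\frac{4(a\wedge p)(a\cdot p)}{\ip\eta^2\ip\zeta^2}.
\end{equation}
The resonance function is $\Phi=\Lambda(\eta)+\Lambda(\zeta)-\Lambda(\xi)$. For a symbol $n$ we define
\[
\wh{B_n(g_1,g_2)}(t,\xi):=\int e^{it\Phi}\,n(\eta,\zeta)\,\wh g_1(\eta)\wh g_2(\zeta)\,d\eta .
\]

\subsubsection*{Notation}
Fix a smooth even function $\varphi$, non-increasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We use it also as a radial function. The letters $A,K,L,R,T$ denote powers of $2$. We let $\varphi_K(\xi)=\varphi(\xi/K)-\varphi(2\xi/K)$, $P_K=\varphi_K(D)$ and $P_{\le r}=\varphi(D/r)$. We write $Q_1$ for multiplication by $\mathbf 1_{|x|\le1}$, and $Q_R$ for multiplication by $\mathbf 1_{R/2<|x|\le R}$ if $R\ge2$. The parameters are
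\[
\sigma=0.68,\qquad\theta=10^{-3},\qquad0<\delta\ll\kappa\ll\theta,\qquad s\geq\delta^{-2},\qquad N\ge s\delta^{-2}.
\]
Here $\kappa$ is the absolute constant of Proposition \ref{prop:TT}, $\delta$ is a sufficiently small absolute constant, $s$ is an integer and $N$ is an even integer. Implicit constants may depend on these parameters.

On the time scale $T$ we put $J_T=[T/4,4T]$ and $\Omega=T^{4\delta}$. We write $X\la Y$ for $X\lesssim T^{C\delta}Y$ with an \emph{absolute} constant $C$. In particular, fixed powers of $\Omega$ and of $\log T$ are $\la1$. Finally,
\[
\norm g_Z:=\norm{\ip x^\sigma g}_{L^2}.
\]

\subsubsection*{Dispersive Estimates}
\begin{lemma}\label{lem:disp}
We have
\begin{equation}\label{disp}
\norm{e^{it\Lambda}P_K}_{L^1\to L^\infty}\lesssim K^{-1/2}\ip K^4|t|^{-5/6}.
\end{equation}
If $\varpi$ is supported in $\{|\xi|\sim K,\ |\xi_1|\le|\xi_2|/2\}$ and $|\partial^\alpha\varpi|\lesssim K^{-|\alpha|}$, then
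\begin{equation}\label{dispz}
\norm{e^{it\Lambda}\varpi(D)}_{L^1\to L^\infty}\lesssim K^{-1}\ip K^4|t|^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
Identifying $\R^2$ with $\mathbb C$, one computes
\begin{equation}\label{v}
v(\xi)=\frac{1-\xi^2}{\ip\xi^4},\qquad\det\nabla^2\Lambda=\frac{4(3\xi_1^2-\xi_2^2-|\xi|^4)}{\ip\xi^{10}}.
\end{equation}
Away from the origin the determinant vanishes simply, on the lemniscate $|\xi|^2=1+2\cos2\phi$, where $\phi=\arg\xi$. Along this curve $v=-(1+i\tan\phi)^3/8$, which is an immersion. Hence the kernel of the Hessian is transverse to the curve. Equivalently, the third derivative of $\Lambda$ in the direction of the kernel is not zero. Stationary phase in one variable and van der Corput's lemma in the other \cite[Ch.~VIII]{St} then give the decay $|t|^{-5/6}$, uniformly over compact families of such phases.

For $K\le1$ we have $\Lambda(K\xi)=K\xi_1-K^3\xi_1|\xi|^2/(1+K^2|\xi|^2)$. The limiting phase $\xi_1|\xi|^2$ is of the same type. Indeed, its Hessian degenerates simply on the lines $\xi_2=\pm\sqrt3\xi_1$, along which its gradient is an immersion. This gives the bound $K^2(K^3|t|)^{-5/6}$. For $K\ge1$ the phases $K\Lambda(K\xi)$ converge to the non-degenerate phase $\xi_1/|\xi|^2$, and the bound is $K^2(|t|/K)^{-5/6}$. On the cone $|\xi_1|\le|\xi_2|/2$ all these phases are non-degenerate, which gives \eqref{dispz}.
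\end{proof}

We record three consequences, valid for $t\in J_T$:
\begin{align}
\norm{e^{it\Lambda}P_Kg}_{L^2(J_T;L^\infty)}&\lesssim K^{-1/2}\ip K^4\min\big(T^{1/12}\norm g_{L^2},\,T^{-1/5}\norm g_Z\big),\label{str}\\
\norm{e^{it\Lambda}P_Kg}_{L^\infty}&\lesssim\min\big(K^{5/3},\,\ip K^3T^{-5/9}\big)\norm g_Z,\label{Linf}\\
\norm{e^{it\Lambda}P_{\le2\Omega}\,g}_{L^4}&\la T^{-7/18}\norm g_Z.\label{L4}
\end{align}
The first bound in \eqref{str} follows from \eqref{disp} by $TT^*$. For the second, apply the first to the part of $g$ in $|x|\ge T^{5/12}$ and \eqref{disp} to the rest. For the other two we use $\norm g_{L^{6/5}}\lesssim\norm g_Z$, Bernstein's inequality, and the interpolation of \eqref{disp} with the conservation of the $L^2$ norm. In particular $\norm{e^{it\Lambda}P_Kg}_{L^4}\lesssim\min(K^{7/6},K^{-1/12}\ip K^2T^{-5/12})\norm g_Z$, which sums to \eqref{L4}.

\subsubsection*{The Main Norm}
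We shall split the profile into a slowly modulated part and a small rapidly oscillating part. For $F:J_T\to L^2$ let
\begin{align*}
\norm F_{I_T}&:=\inf\Big\{T^\sigma\int\norm{h(\tau)}_{L^2}\,d\tau:\ F(t)=\int_{|\tau|\le T^{-\theta}}e^{it\tau}h(\tau)\,d\tau\text{ on }J_T\Big\},\\
\norm F_{I\!I_T}&:=T^{0.49}\norm{\nabla F}_{L^2L^2}+T^{0.675}\norm F_{L^\infty L^2}+T^{1/12}\norm{\nabla\ip D^{-s}e^{it\Lambda}F}_{L^1L^\infty},\\
\norm F_{X_T}&:=\inf\big\{\norm{F'}_{I_T}+\norm{F''}_{I\!I_T}:\ F=F'+F''\big\}.
\end{align*}

\subsubsection*{Main Theorem}
\begin{thm}\label{thm}
For $s,N$ as above there is $\e_0>0$ such that, if \eqref{data} holds, the solution of \eqref{CHM} satisfies for $t\ge0$
\begin{equation}\label{main1}
\norm{q(t)}_{H^s}\lesssim\e,\qquad\norm{q(t)}_{H^N}\lesssim\e\ip t^{2\delta N}.
\end{equation}
There is $q_+$ with $\norm{\ip D^s(q_+-q_0)}_Z\lesssim\e^2$ and
\begin{equation}\label{main2}
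\norm{q(t)-e^{it\Lambda}q_+}_{H^s}\lesssim\e^2\ip t^{-0.675}.
\end{equation}
Moreover $\norm{q(t)-e^{it\Lambda}q_0}_{L^\infty}\lesssim\e^2\ip t^{-0.67}$, and \eqref{airy} holds.
\end{thm}
Negative times are covered by the symmetry $(t,x_1)\mapsto(-t,-x_1)$.

\subsection{Proof of the Main Theorem}
By approximation we may assume that $q_0$ is a Schwartz function. To avoid sharp cutoffs in time we fix a large dyadic $T_*$, put $\vartheta(t)=\varphi(t/T_*)$, and solve
\begin{equation}\label{trunc}
\partial_tq=i\Lambda q+\vartheta\,\NL(q,q),\qquad q(0)=q_0,\qquad t\ge0.
\end{equation}
This is \eqref{CHM} for $t\le T_*$, and all bounds will be uniform in $T_*$. Since $\norm u_{L^\infty}\lesssim\norm q_{L^\infty}$, the norm $\norm q_{L^\infty}$ is locally bounded in time. The usual argument for 2d Euler \cite{MB} then shows that \eqref{trunc} has a global solution in the Schwartz class, depending continuously on the datum.

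Let $\chi_1=\varphi\mathbf 1_{t\ge0}$ and $\chi_T=\varphi(t/T)-\varphi(2t/T)$ for $T\geq 2$, so that $\vartheta=\sum_{1\le T\le T_*}\chi_T$. Define the profile $f=e^{-it\Lambda}\ip D^sq$ and, for $1\le T\le T_*$,
\[
G_T=\chi_T\,e^{-it\Lambda}\ip D^s\NL(q,q),\qquad F_T(t)=\int_0^tG_T\,dt',\qquad f_T=F_T(2T).
\]
Then $f=f(0)+\sum_TF_T$. Interpolation in \eqref{data} gives $\norm{f(0)}_Z\lesssim\e$.

\subsubsection*{A Priori Assumption}
We assume that
\begin{equation}\label{boot}
\sum_T\norm{f_T}_Z+\sup_T\norm{F_T}_{X_T}\le\e .
\end{equation}
On $[T/2,2T]$ only $F_{T/2},F_T,F_{2T}$ depend on time. Hence on this interval
\begin{equation}\label{dec}
f=\bar f+F^I+F^{I\!I},
\end{equation}
where:
\begin{itemize}
\item $\bar f=f(0)+\sum_{T'\le T/4}f_{T'}$ is independent of time, and $\norm{\bar f}_Z\lesssim\e$;
\item $F^I=\int_{|\tau|\le2T^{-\theta}}e^{it\tau}h(\tau)\,d\tau$ with $\int\norm{h}_{L^2}\,d\tau\lesssim\e T^{-\sigma}$;
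\item the $I\!I_T$ norm of $F^{I\!I}$, taken over $[T/2,2T]$, is $\lesssim\e$.
\end{itemize}
In particular $\norm{q(t)}_{H^s}\lesssim\e$ for all $t\geq0$.

\begin{prop}[Energy estimate]\label{prop:energy}
If \eqref{boot} holds, then $\norm{q(t)}_{H^N}\lesssim\e\ip t^{2\delta N}$.
\end{prop}

\begin{prop}[Weighted estimate]\label{prop:weight}
If \eqref{boot} holds, then for $1\le T\le T_*$
\begin{equation}\label{weight}
\norm{F_T}_{X_T}\lesssim\e^2,\qquad\norm{f_T}_Z\la\e^2T^{-\kappa/500}.
\end{equation}
Moreover, for $A\le1$,
\begin{equation}\label{lowfreq}
\norm{P_Af_T}_Z\lesssim\e^2A^{2/5}T^{-\delta}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm}]
For the data $\lambda q_0$, $0\le\lambda\le1$, the left side of \eqref{boot} is continuous in $\lambda$ and vanishes at $\lambda=0$. By \eqref{weight}, whenever it is at most $\e$ it is at most $C\e^2\le\e/2$. So \eqref{boot} holds for $\lambda=1$, and both propositions apply.

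Letting $T_*\to\infty$, we obtain their conclusions for the solution of \eqref{CHM} and every $T$. This proves \eqref{main1}. Set $\ip D^sq_+=f(0)+\sum_Tf_T$. Then \eqref{main2} follows from $\norm{F_T}_{L^\infty L^2}\lesssim\e^2T^{-0.675}$. The pointwise statements are deduced from \eqref{lowfreq} in Section \ref{sec:low}.
\end{proof}

\subsection{The Null Structure}
Put $\nu=1+|a|^2+|p|^2$ and $\Upsilon=\ip\xi^2\ip\eta^2\ip\zeta^2$. Since $\ip\eta^2=\nu+2a\cdot p$ and $\ip\zeta^2=\nu-2a\cdot p$,
\begin{equation}\label{Theta}
\begin{aligned}
\Theta:=\Upsilon\Phi&=\ip\xi^2\big(2a_1\nu-4p_1\,a\cdot p\big)-2a_1\big(\nu^2-4(a\cdot p)^2\big)\\
&=6a_1|a|^2\ip a^2+\Theta_2-2a_1|p|^4,
\end{aligned}
\end{equation}
where $\Theta_2$ is a quadratic form in $p$. With $\mathcal E:=3|a|^2\ip a^2+|p|^4$ we get
\begin{align}
2\Theta-p\cdot\nabla_p\Theta&=4a_1\mathcal E,\label{id1}\\
\partial_{p_1}\Theta&=-4(1+4a_2^2)\,a\cdot p-8a_1\nu p_1,\label{id2}\\
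\partial_{p_2}\Theta&=4\ip\xi^2\,a\wedge p-8a_1(\nu p_2-2a_2\,a\cdot p).\label{id3}
\end{align}
A \emph{block} $(A,L)$ is a region $|a|\sim A$, $|p|\sim L$ with $A,L\lesssim\Omega$. A symbol has \emph{size} $B$ on the block if $|\partial_a^i\partial_p^jn|\la B\min(A,1)^{-|i|}\min(L,1)^{-|j|}$ there, with the same power of $T^\delta$ for all $i,j$.

\begin{lemma}\label{lem:null}
The following hold for $\rho\lesssim\Omega$ and large $T$.
\begin{enumerate}
\item $m=(a\wedge p)\big(\alpha_0\Phi+b_0\cdot\nabla_p\Phi\big)$. On the block $(A,L)$, with $E=A^2+L^4$, the symbols $\alpha_0$ and $b_0$ have sizes $L/E$ and $1+L^2/E$.
\item $\rho^4|a||p|\la|\Phi|+|v(\eta)-v(\zeta)|$.
\item If $|\Phi|\lesssim T^{-\theta}$, then $|v(\eta)-v(\zeta)|+|v(\eta)-v(\xi)|\ga\rho^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Eliminating $a_1$ from the last term of \eqref{id2} by \eqref{id1} gives
\[
-4(1+4a_2^2)\,a\cdot p=\Big(\partial_{p_1}\Upsilon+\frac{2\nu p_1(2\Upsilon-p\cdot\nabla_p\Upsilon)}{\mathcal E}\Big)\Phi+\Upsilon\Big(e_1-\frac{2\nu p_1\,p}{\mathcal E}\Big)\cdot\nabla_p\Phi .
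\]
Since $\Upsilon$ is even in $p$ and $\mathcal E\gtrsim E$, this and \eqref{m} prove (1). For (2) use \eqref{id1}--\eqref{id3}, together with $|a||p|\le|a\cdot p|+|a\wedge p|$, $\mathcal E\gtrsim\rho^4$ and $\nabla_p\Phi=v(\eta)-v(\zeta)$.

Since $\Lambda$ is odd, $\Phi$ is symmetric in the three frequencies $\eta,\zeta,-\xi$. So (2) also holds with $(a,p)$ replaced by $(a',p')=(-\zeta/2,(\eta+\xi)/2)$ and $v(\zeta)$ by $v(\xi)$. By homogeneity and compactness $|a||p|+|a'||p'|\gtrsim\rho^2$. This proves (3) when $\rho$ is bounded below.

For small $\rho$ we use $v(k)=e_1-(3k_1^2+k_2^2,\,2k_1k_2)+O(|k|^4)$. The two squares $(\sqrt3k_1\pm k_2)^2$ are linear combinations of the components of the quadratic term. Three real numbers with zero sum and equal squares vanish, so (3) follows again by homogeneity.
\end{proof}

\section{The Energy Estimate}\label{sec:energy}
We prove Proposition \ref{prop:energy}. On bounded time intervals it follows from the standard energy inequality. So we work on $[T,2T]$ with $T$ large. Let $n_0$ be an absolute bound for the number of derivatives used in the pseudodifferential estimates below. Put
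\[
M=T^\delta,\qquad K_0=M^{1/(2n_0+30)},\qquad\xi'=(\xi_1/M,\ \xi_2/M^2),\qquad W_T(\xi)=|\xi'|^N\big(1-\varphi(\xi')\big),
\]
and $g=W_T(D)q$. We shall show that
\begin{equation}\label{step}
\sup_{[T,2T]}\norm g_{L^2}\le(1+CT^{-c})\norm{g(T)}_{L^2}+C\e T^{-c}
\end{equation}
for some $c>0$. Since $W_{2T}\le W_T$, iteration then gives $\norm g_{L^2}\lesssim\e$ on every such interval. As $\ip\xi^N\lesssim M^{2N}(1+W_T)$, the proposition follows.

Write $q=q^\flat+q^\sharp$, where $q^\flat=e^{it\Lambda}\ip D^{-s}P_{\le K_0}\bar f$ is a free wave, and split $u=u^\flat+u^\sharp$ accordingly. By \eqref{dec}, \eqref{str} and \eqref{Linf},
\begin{equation}\label{ubounds}
\norm{\nabla q^\sharp}_{L^1L^\infty}\lesssim\e T^{-1/12},\qquad\norm u_{L^2W^{n_0,\infty}}\lesssim\e T^{-1/5},\qquad\norm u_{L^\infty L^\infty}\lesssim\e T^{-1/2}.
\end{equation}
In the first bound, $F^I$ contributes $T^{7/12-\sigma}$ and the high frequencies of $\bar f$ contribute $K_0^{5-s}T^{3/10}$. Similarly, $r_j(t):=\sum_KK^j\norm{P_Kq^\flat(t)}_{L^\infty}$ satisfies
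\begin{equation}\label{rj}
\norm{r_0}_{L^\infty}\lesssim\e T^{-1/2},\qquad\norm{r_0}_{L^2}\lesssim\e,\qquad\norm{r_1}_{L^2}\lesssim\e T^{-1/5}.
\end{equation}

\subsection{Zonal Waves along Slow Paths}
A path $X:[T,2T]\to\R^2$ is \emph{slow} if it is Lipschitz with $|X'|\le K_0^{-3}$.

\begin{lemma}\label{lem:sweep}
Let $1/T\le K\lesssim K_0$, let $\varpi$ be as in Lemma \ref{lem:disp}, and let $X$ be slow. Then
\[
\int_T^{2T}\big|(e^{it\Lambda}\varpi(D)h)(X(t))\big|\,dt\lesssim K_0^8K^{-1}\norm h_Z .
\]
\end{lemma}
\begin{proof}
Since $\sigma>1/2$, it suffices to show that for $h$ supported in $|x|\le R$ the square of the $L^2_t$ norm is $\lesssim K_0^{15}R(TK^2)^{-1}\norm h_{L^2}^2$. Let $k(t,x)$ be the kernel of $e^{it\Lambda}\varpi(D)$. Take a Schwartz function $\phi\ge\mathbf 1_{|y|\le1}$ with $\wh\phi$ compactly supported. By $TT^*$ we have to bound the operator on $L^2[T,2T]$ with kernel
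\[
\Pi(t,t')=\int\phi(y/R)\,k(t,X(t)-y)\,\overline{k(t',X(t')-y)}\,dy .
\]
By \eqref{dispz} and Plancherel, $|\Pi|\lesssim K_0^8\min(R^2(TK)^{-2},K^2)$.

On the Fourier side, $\Pi$ is an average over $|\omega|\lesssim1/R$ of integrals in $\xi$ with amplitude $\varpi(\xi)\overline{\varpi(\xi-\omega)}$ and phase
\[
(X(t)-X(t'))\cdot\xi+(t-t')\Lambda(\xi)+t'\big(\Lambda(\xi)-\Lambda(\xi-\omega)\big).
\]
On the support of $\varpi$ we have $v_1\gtrsim K_0^{-2}$. If $|t-t'|\ge K_0^6(T/R+1/K)$, the gradient of the phase is therefore $\gtrsim K_0^{-2}|t-t'|$, and its higher derivatives are $O(|t-t'|)$. Lemma \ref{lem:ibp} with $\ell=K_0^2+1/K$ then gives $|\Pi|\lesssim T^{-100}$. Schur's test yields the claim.
\end{proof}

\subsection{The Equation for High Frequencies}
Write $W=W_T$. We have $W(D)q^\flat=0$ and $W(D)\NL(q^\flat,q^\flat)=0$. In the variables $(Mx_1,M^2x_2)$, the multiplier $W(D)$ is the sum of $|D|^N$ and a smoothing operator. So the standard commutator estimate \cite{MB} in these variables gives
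\[
\norm{W(D)\NL(q^\sharp,q^\sharp)+u^\sharp\cdot\nabla g}_{L^2}\lesssim M\norm{\nabla q^\sharp}_{L^\infty}\big(\norm g_{L^2}+\e\big).
\]
The expression $2W(D)\NL(q^\flat,q^\sharp)+u^\flat\cdot\nabla g$ is bilinear in $\wh{q^\flat}(\eta)$ and $\wh{q^\sharp}(\zeta)$, with symbol
\[
d(\eta,\zeta)=-(\eta\wedge\zeta)\Big[\frac{W(\eta+\zeta)-W(\zeta)}{\ip\eta^2}-\frac{W(\eta+\zeta)}{\ip\zeta^2}\Big].
\]
This vanishes unless $|\zeta'|\ge1/2$, in which case $|\zeta|\ge M/2$. By the $H^s$ bound, the region $|\zeta'|\le8$ contributes $O(\e^2M^{C-s})$ in $L^2$. Let $c=(1-\varphi(\zeta'/4))\,d/W(\zeta)$. Since $\eta\wedge\zeta=M^3\eta'\wedge\zeta'$, for $|\eta|\lesssim K_0$ we can write
\begin{equation}\label{c}
c=M^3\sum_{i,j}\eta_i'\eta_j'\,c_{ij}+M^{-1}\sum_j\eta_jc_j,\qquad|\partial_\eta^\alpha\partial_\zeta^\gamma(c_{ij},c_j)|\lesssim\ip\eta^{-|\alpha|}(M/|\zeta|)^{|\gamma|},
\end{equation}
and $|\zeta|\ge4M$ on the support.

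For a symbol $n(\eta,\zeta)$, let $\Op(n)$ be the pseudodifferential operator with symbol $n(t,x,\zeta)=\int e^{ix\cdot\eta}n(\eta,\zeta)\wh{q^\flat}(t,\eta)\,d\eta$. Call a function $\mathrm{err}$ an \emph{error} if $\norm{\mathrm{err}(t)}_{L^2}\le r(t)(\norm g_{L^2}+\e)$ with $\norm r_{L^1}\la T^{-1/12}$. With $\mathcal L=\partial_t+\vartheta u\cdot\nabla-i\Lambda$, we have shown that
\[
\mathcal Lg=\vartheta\Op(c)g+\mathrm{err}.
\]

\subsection{The Normal Form}
Split $c=c^z+c^n$, where the zonal part is $c^z=c\sum_K\varphi_K(\eta)\varphi(M\eta_1/K)$. On the support of $c^n$,
\[
|\Lambda(\eta)|\gtrsim|\eta|M^{-1}K_0^{-2},\qquad|\Lambda(\eta+\zeta)-\Lambda(\zeta)|\lesssim|\eta|M^{-2}.
\]
Hence $|\Phi|\gtrsim|\eta|M^{-2}$ there, and $b:=ic^n/\Phi$ satisfies $|\partial_\eta^\alpha\partial_\zeta^\gamma b|\la|\eta|^{-|\alpha|}|\zeta|^{-|\gamma|}$ for $|\alpha|,|\gamma|\le n_0$. Thus $\Op(b)$ has a symbol in $S^0_{1,0}$ with seminorms $\la r_0(t)$. Likewise $\Op(c)$ and $\Op(c^z)$ have seminorms $\la r_1(t)$.

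Put $\wt g=g+\vartheta\Op(b)g$. By \eqref{rj}, $\norm{\wt g-g}_{L^2}\la T^{-1/2}\norm g_{L^2}$. Since $q^\flat$ is a free wave, $[\partial_t-i\Lambda,\Op(b)]=-\Op(c^n)$. The commutator $[u\cdot\nabla,\Op(b)]$ has order zero, and its norm on $L^2$ is $\la r_0\norm u_{W^{n_0,\infty}}$. The products $\Op(b)\Op(c)$ and $\Op(c^z)\Op(b)$ have norms $\la r_0r_1$. By \eqref{ubounds} and \eqref{rj} these three terms produce errors, and so does $\vartheta'\Op(b)$. Therefore
\begin{equation}\label{gt}
\mathcal L\wt g=\vartheta\Op(c^z)\wt g+\mathrm{err}.
\end{equation}

\subsection{The Ghost Weight}
For $|\eta|\sim K$ and $|\eta_1|\lesssim K/M$, formula \eqref{c} shows that $c=O(K_0K/M)$, and that $c$ is smooth on the scales $K/M$ in $\eta_1$ and $K$ in $\eta_2$. Therefore
\begin{equation}\label{cz}
|\partial_x^\alpha\partial_\zeta^\gamma c^z(t,x,\zeta)|\lesssim K_0^{|\alpha|+1}h_0(t,x),\qquad h_0:=\frac1M\sum_{K\lesssim K_0}K\,\Psi_K*\big|e^{it\Lambda}\varpi_K(D)\bar f\big|.
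\end{equation}
Here the $\varpi_K$ are as in Lemma \ref{lem:disp}, and $\Psi_K(y)=K^2M^{-1}\ip{(Ky_1/M,Ky_2)}^{-3}$ has $L^1$ norm $O(1)$. Let $h=K_0^{n_0+4}h_0+T^{-2}$. Translates of slow paths are slow. So Lemma \ref{lem:sweep}, with Bernstein's inequality for $K\le1/T$, gives $\int_T^{2T}h(t,X(t))\,dt\le M^{-1/2}$ for every slow path. Define
\[
z_0(t,x)=\sup\Big\{\int_T^th(t',X(t'))\,dt':\ X\text{ slow},\ X(t)=x\Big\}.
\]
This function is Lipschitz and $0\le z_0\le M^{-1/2}$. Prolonging paths in an arbitrary direction shows that $\partial_tz_0\ge h+K_0^{-3}|\nabla z_0|$ almost everywhere.

Let $z$ be the convolution of $z_0$ in $x$ with the multiple of $\ip x^{-3}$ that has integral one, and let $w=\partial_tz$. Since $h$ changes by a bounded factor over distances $1/K_0$, we obtain for $|\alpha|\ge1$
\begin{equation}\label{w}
w\gtrsim K_0^{-2}h,\qquad|\partial_x^\alpha z|\lesssim\min(1,K_0^3w),\qquad|\partial_x^\alpha w|\lesssim w,\qquad w(x)\lesssim\ip{x-y}^3w(y).
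\end{equation}

Now differentiate $\int(1-z)|\wt g|^2$ in time, using \eqref{gt}. The weight produces the good term $-\mathcal D$, where $\mathcal D=\int w|\wt g|^2$. Apart from the error there are three more terms.
\begin{itemize}
\item The transport term is bounded by $\int|u\cdot\nabla z||\wt g|^2\lesssim T^{-1/2}K_0^3\mathcal D$.
\item The function $\wt g$ has frequencies $\ge M$. So we may replace $\Lambda$ by $\Lambda(1-\varphi(4\xi/M))$, whose kernel $k$ satisfies $\int|k(y)||y|\ip y^3dy\lesssim M^{-2}$. By \eqref{w}, $|z(x)-z(y)|\lesssim K_0^3|x-y|\ip{x-y}^3\sqrt{w(x)w(y)}$. Schur's test bounds the commutator term by $CM^{-2}K_0^3\mathcal D$.
\item By \eqref{cz} and \eqref{w}, the first $n_0$ derivatives of the symbol $(1-z)c^z$ are $O(K_0^{-1}w)$. Since $w$ is a temperate weight, $w^{-1/2}(1-z)\Op(c^z)w^{-1/2}$ has a symbol in $S^0_{0,0}$. The Calder\'on--Vaillancourt theorem \cite[\S18.6]{Ho} bounds its norm on $L^2$ by $CK_0^{-1}$. So this term is $O(K_0^{-1}\mathcal D)$.
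\end{itemize}
For large $T$ all three are absorbed by $-\mathcal D$. Gr\"onwall's inequality now gives \eqref{step}, and Proposition \ref{prop:energy} is proved.

\section{The Weighted Estimate: Part I}\label{sec:I}
\subsection{Preliminary Reductions}
The commutator of $\ip x^N$ with $\Lambda(D)$ or $u\cdot\nabla$ loses one power of $x$, and $u$ is bounded. Hence
\[
\frac d{dt}\norm{\ip x^Nq}_{L^2}\lesssim\norm{\ip x^{N-1}q}_{L^2},
\]
and so $\norm{\ip x^Nq(t)}_{L^2}\lesssim\e\ip t^N$. Interpolating with Proposition \ref{prop:energy}, we find $\norm{\ip{x/T}^{N/2}\ip D^{s+1}q}_{L^2}\lesssim\e T^s$ for $t\le2T$. Consequently
\begin{equation}\label{moment}
\norm{\ip{x/T}^{N/2}f_T}_{L^2}\lesssim\e^2T^{s+1}.
\end{equation}
We say that $g$ is \emph{concentrated on the scale $R$} if $\norm{\ip x\mathbf 1_{|x|\ge T^\delta R}\,g}_{L^2}\lesssim\e^2T^{-50}$. In that case
\begin{equation}\label{conc}
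\norm g_Z\la R^\sigma\norm g_{L^2}+\e^2T^{-50}.
\end{equation}
By \eqref{moment}, $f_T$ is concentrated on the scale $T$.

For bounded $T$ these estimates already give \eqref{weight}, so let $T$ be large. Proposition \ref{prop:energy} gives $\norm{(1-P_{\le\Omega})q}_{H^{s+2}}\lesssim\e T^{-100}$ on $[T/2,2T]$. Therefore
\begin{equation}\label{GT}
G_T=\chi_TB_n(f,f)+O_{L^1H^1}(\e^2T^{-50}),\qquad n:=m\,\frac{\ip\xi^s}{\ip\eta^s\ip\zeta^s}\,\varphi(\eta/\Omega)\varphi(\zeta/\Omega).
\end{equation}
The remainder is harmless in all our norms. The factor multiplying $m$ is bounded, together with all its derivatives.

For $G$ supported in $[T/2,2T]$, let $\norm G_{Y_T}$ be the infimum over $G=G'+G''$, with the same support, of
\[
\sup_{|\tau|\le T^{-\theta}}\Big\|\int e^{-it\tau}G'\,dt\Big\|_{L^2}+T^{-\theta}\norm{G'}_{L^2L^2}+\norm{G''}_{L^1L^2}.
\]

\begin{lemma}\label{lem:Y}
If $G$ has frequencies $\lesssim\Omega$, then $\norm{\int G\,dt}_{L^2}\le\norm G_{Y_T}$ and $\norm{\int_0^tG\,dt'}_{X_T}\la T^\sigma\norm G_{Y_T}$.
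\end{lemma}
\begin{proof}
The first bound is clear. On $J_T$ we have $\int_0^tG=k*G$, where $k(t)=\mathbf 1_{t\ge0}\,\varphi(t/4T)$ and $|\wh k(\tau)|\lesssim\min(T,1/|\tau|)$. Write $k=k_1+k_2$ with $\wh k_1=\varphi(2T^\theta\tau)\wh k$. Then $\norm{\wh k_1}_{L^1}\lesssim\log T$, which bounds $k_1*G$ in $I_T$.

Next, $\norm{\wh k_2}_{L^\infty}\lesssim T^\theta$, $\norm{k_2}_{L^2}\lesssim T^{\theta/2}$ and $\norm{k_2}_{L^\infty}\lesssim1$. So the norms of $k_2*G$ in $L^2L^2$ and $L^\infty L^2$ are $\lesssim T^{2\theta}\norm G_{Y_T}$. This bounds $k_2*G$ in $I\!I_T$, because $0.675+2\theta<\sigma$ and $7/12+2\theta<\sigma$.
\end{proof}

In view of \eqref{conc}, \eqref{GT} and Lemma \ref{lem:Y}, the bounds \eqref{weight} follow once we have written
\begin{equation}\label{goal}
\chi_TB_n(f,f)=G+\partial_t(\chi_T\mathcal H),\qquad\norm G_{Y_T}\la\e^2T^{-\sigma-\kappa/500},\qquad\norm{\chi_T\mathcal H}_{I\!I_T}\lesssim\e^2 .
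\end{equation}
Let $R_*=T^{1-\kappa/10}$ and $g_R=Q_R\bar f$. We regroup \eqref{dec} as
\begin{equation}\label{dec2}
f=f^{\rm in}+f^{\rm out}+F^{I\!I},\qquad f^{\rm in}=\sum_{R\le R_*}g_R .
\end{equation}
Here $\norm{g_R}_{L^2}\lesssim\e R^{-\sigma}$ and $\norm{g_R}_Z\lesssim\e$. The part $f^{\rm out}$ is a superposition of functions $e^{it\tau}h$, with $|\tau|\le2T^{-\theta}$ and $h$ independent of time, of total $L^2$ mass $\lesssim\e R_*^{-\sigma}$. Most estimates below will be used again in Section \ref{sec:low} with $R_*=T$.

\subsection{Basic Cases}\label{ssec:basic}
By \eqref{m}, $n=\sum\eta_i\zeta_j\xi_k\,n_{ijk}$ with $\norm{n_{ijk}}_{S^\infty}\la1$. So \eqref{holder} gives
\[
\norm{B_n(h_1,h_2)}_{L^1L^2}\la\norm{\nabla P_{\le2\Omega}\,e^{it\Lambda}h_1}_{L^2L^\infty}\norm{\nabla P_{\le2\Omega}\,h_2}_{L^2L^2},
\]
with an extra factor $A$ if $P_A$ is applied to the left side. For each of the three parts in \eqref{dec2}, the first factor is $\la\e T^{-1/5}$, by \eqref{str} and Bernstein's inequality. Hence all interactions involving $F^{I\!I}$ are bounded in $L^1L^2$ by $\e^2T^{-0.69}$, up to a factor $\la1$. Similarly,
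\[
\norm{B_n(f^{\rm out},f^{\rm out})}_{L^1L^2}\la\e^2T^{7/12}R_*^{-2\sigma}\le\e^2T^{-0.77}.
\]
Both bounds are better than \eqref{goal} requires. The mixed term $B_n(f^{\rm in},f^{\rm out})$ is the subject of Section \ref{sec:II}.

\subsection{Interactions of Localized Waves}\label{ssec:loc}
We turn to $B_n(f^{\rm in},f^{\rm in})$. Decompose $n$ into the pieces $n^{A,L}=n\,\varphi_A(\xi)\varphi_L(p)$, which have size $(AL)^2$. By \eqref{holder} and \eqref{L4},
\begin{equation}\label{crude}
\norm{B_{n'}(h_1,h_2)(t)}_{L^2}\la\norm{n'}_{S^\infty}T^{-7/9}\norm{h_1}_Z\norm{h_2}_Z
\end{equation}
for every symbol $n'$ supported in $|\eta|,|\zeta|\le2\Omega$. For fixed $A$, the blocks with $TAL^2\le1$ satisfy $\sum_L(AL)^2\lesssim A/T$. Their contribution in $L^1L^2$ is thus $\la\e^2AT^{-7/9}$, which is acceptable after summation in $A$.

There remain $O(\log^2T)$ blocks, on which $TAL^2>1$. For such a block put
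\[
K=\max(A,L),\quad E=A^2+L^4,\quad e=\min(1,E/L^2),\quad\gamma=ALe,\quad S=(AL)^{3/2}/K .
\]
One should think of $\gamma$ as a lower bound for $|\nabla_p\Phi|$ at resonances, and of $S$ as the Schur norm of the block. We claim that
\begin{equation}\label{num}
S\la\gamma^{0.7},\qquad A/e\la1,\qquad S(K^2/\gamma)^\sigma\la A^{0.48},\qquad(A/e)K^{2\sigma}\la A^\sigma .
\end{equation}
If $A\ge L$, then $e=1$, $S=A^{1/2}L^{3/2}$, and all four bounds are immediate. If $A\le L$, then $S=A^{3/2}L^{1/2}$ and $\gamma\ga A^3/L+AL^3$. Hence $\gamma\ga A^{15/7}L^{5/7}$ and $\gamma\ga A^{3/2}L^2$, which give the first and third bounds. The other two follow from $A/e\la AL^2/E\le\min(1,A/L^2)$.

By symmetry it suffices to consider $\chi_TB_{n^{A,L}}(g_{R_1},g_{R_2})$ with $R_1\le R_2\le R_*$.

\medskip\noindent\emph{Case 1: $R_2>T\gamma$.} We call the whole expression a \emph{principal term}. Since $|n^{A,L}|\la S\rho|a\wedge p|^{1/2}$, Lemma \ref{lem:schur} bounds it in $Y_T$ by $\e^2SR_1^{1/2-\sigma}R_2^{-\sigma}$, up to a factor $\la1$.

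\medskip\noindent\emph{Case 2: $R_2\le T\gamma$.} By Lemma \ref{lem:null}(1) we have $n^{A,L}=\alpha\Phi+b\cdot\nabla_p\Phi$, where $\alpha$ and $b$ are $a\wedge p$ times symbols of sizes $L/E$ and $1/e$. Let $H=B_\alpha(g_{R_1},g_{R_2})$. Integrating by parts once in $p$, we get
\begin{equation}\label{split}
\begin{aligned}
\chi_TB_{n^{A,L}}(g_{R_1},g_{R_2})={}&\partial_t(-i\chi_TH)+\Big[i\chi_T'H+\frac{i\chi_T}tB_{\operatorname{div}_pb}(g_{R_1},g_{R_2})\Big]\\
&+\frac{\chi_T}t\big[B_b(xg_{R_1},g_{R_2})-B_b(g_{R_1},xg_{R_2})\big].
\end{aligned}
\end{equation}
We call the first bracket the \emph{secondary term}. The symbols $\alpha$ and $\operatorname{div}_pb$ have size $A/e$. So by \eqref{crude}
\begin{equation}\label{secondary}
\norm{\text{secondary term}}_{L^1L^2}\la\e^2(A/e)T^{-7/9}.
\end{equation}
The second line of \eqref{split} is the \emph{principal term}. Since $|b|\la(S/\gamma)\rho|a\wedge p|^{1/2}$, Lemma \ref{lem:schur} applies again, and gains a factor $R_2/(T\gamma)$ over Case 1.

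\medskip
In both cases we have shown
\begin{equation}\label{principal}
\norm{\text{principal term}}_{Y_T}\la\e^2S\min\Big(1,\frac{R_2}{T\gamma}\Big)R_2^{-\sigma}.
\end{equation}
By \eqref{num} this is $\la\e^2T^{-0.7}R_2^{0.02}\le\e^2T^{-\sigma-\kappa/500}$. So the principal and secondary terms can be placed in $G$ in \eqref{goal}. The number of choices of $(A,L,R_1,R_2)$ is a power of $\log T$. Hence the next lemma allows us to take for $\mathcal H$ the sum of the terms $-iH$.

\begin{lemma}
In Case 2, $\norm{\chi_TH}_{I\!I_T}\la\e^2T^{-0.01}$.
\end{lemma}
\begin{proof}
By \eqref{crude}, $\norm H_{L^\infty L^2}\la\e^2T^{-7/9}$. Since $a\wedge p=-(\eta\wedge\zeta)/2$, each input carries a derivative, and both have frequencies $\lesssim K$. So \eqref{holder} and \eqref{str} give
\[
\norm{\nabla\ip D^{-s}e^{it\Lambda}H}_{L^1L^\infty}\la\frac{AL}E\big(\e K^{1/2}T^{-1/5}\big)^2\la\e^2T^{-2/5}.
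\]
It remains to prove $\norm{\chi_T\nabla H}_{L^2L^2}\la\e^2T^{-1/2}$.

Let $\ell=\max(R_2,(AT)^{1/2})$ and $\lambda=T^{\delta-1}\ell$. Note that $\ell\ge1/L$. All derivatives of $\Phi$ in $p$ are $O(A)$, because $\Phi$ vanishes at $a=0$, and we have $A\le\lambda\ell$. By Lemma \ref{lem:ibp} we may therefore insert the cutoff $\varphi(\nabla_p\Phi/\lambda)$ in the symbol, at a negligible cost. Then \eqref{bil} gives
\[
\norm{\chi_T\nabla H}_{L^2L^2}^2\la\Big(\frac{AL}E\Big)^2\iint_{|v(\eta)-v(\zeta)|\le2\lambda}|a||p|\,|\wh g_{R_1}(\eta)|^2|\wh g_{R_2}(\zeta)|^2\,d\eta d\zeta+\e^4T^{-10},
\]
where the integral is over the block. We estimate it in two ways: by Lemma \ref{lem:meas} with $\norm{\wh g_{R_1}}_{L^\infty}\lesssim\e R_1^{1-\sigma}$, and by $|a||p|\lesssim AL$. Up to the negligible term,
\begin{equation}\label{two}
\norm{\chi_T\nabla H}_{L^2L^2}\la\e^2\frac{AL}E\min\Big(\frac{\ell R_1}T,\,(AL)^{1/2}\Big)(R_1R_2)^{-\sigma}.
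\end{equation}
If $R_2\le(AT)^{1/2}$, the first option suffices, since $A^{3/2}L\le E$ and $R_1^{1-\sigma}R_2^{-\sigma}\le1$.

Otherwise $R_2\ge1/L$. Also $R_2^2\ge AT\ge AR_2/\gamma$, which gives $R_2\ge L/E$. Multiplying these, $R_2\ge E^{-1/2}$. We take the geometric mean of the two options in \eqref{two}, and use $AL\le E^{3/4}$. This gives the bound
\[
\e^2T^{-1/2}(AL)^{5/4}E^{-1}R_2^{-0.18}\le\e^2T^{-1/2}E^{15/16-0.91}\la\e^2T^{-1/2}.\qedhere
\]
\end{proof}

\section{The Weighted Estimate: Part II}\label{sec:II}
It remains to estimate $\chi_TB_n(f^{\rm in},f^{\rm out})$. Lemma \ref{lem:schur} alone gives the bound $\e^2R_*^{-\sigma}$, which just fails. The missing gain comes from curvature.

\begin{prop}\label{prop:TT}
There is an absolute constant $0<\kappa\le\theta/6$ such that, if $\delta$ is small enough, then for $R\le T$ and $|\tau|\le3T^{-\theta}$
\[
\Big\|\int\chi_Te^{-it\tau}B_n(g_R,h)\,dt\Big\|_{L^2}\la\e T^{-0.18\kappa}\norm h_{L^2}.
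\]
\end{prop}

Assume this for the moment, and use Lemma \ref{lem:schur} for the $L^2L^2$ norm. We obtain
\[
\norm{\chi_TB_n(f^{\rm in},f^{\rm out})}_{Y_T}\la\e^2\big(T^{-0.18\kappa}+T^{-\theta}\big)R_*^{-\sigma}\lesssim\e^2T^{-\sigma-\kappa/10}.
\]
This completes the proof of \eqref{goal}, and hence of \eqref{weight}.

\subsection{Curvature of the Resonant Set}
For $M\ge1$, $0\le\epsilon\le1$, $|\zeta|\le M$ and a unit vector $\omega$, let
\[
\Sigma(\zeta,\omega,\epsilon,M)=\Big\{\eta:\ |\eta|\le M,\ \ |\eta\wedge\zeta|\ge\tfrac1M,\ \ |\Phi|\le\epsilon,\ \ |\omega\wedge(v(\eta)-v(\zeta))|\le\epsilon\Big\}.
\]

\begin{lemma}\label{lem:curv}
There is $C_*\ge3$ such that, for large $M$ and $\epsilon\le M^{-C_*}$, both coordinate projections of $\Sigma(\zeta,\omega,\epsilon,M)$ have measure $\lesssim M^{-20}$, uniformly in $\zeta$ and $\omega$.
\end{lemma}
\begin{proof}
We first show that $\Sigma(\zeta,\omega,0,M)$ is finite. Let $\Gamma=\{\eta:\Phi=0\}$.

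Suppose that $\zeta_1\ne0$. By the symmetry of $\Phi$, the set $\Gamma$ is described by \eqref{Theta} with $a=-\zeta/2$ and $p=\eta+\zeta/2$. On each ray from $p=0$, $\Theta$ is a quadratic polynomial in $|p|^2$ whose extreme coefficients have opposite signs. It thus has exactly one positive root, which is simple. Hence $\Gamma$ is a closed, connected, analytic curve, with non-vanishing normal $v(\eta)-v(\eta+\zeta)$. It is invariant under $\eta\mapsto-\eta-\zeta$. If $\omega\wedge(v(\eta)-v(\zeta))$ vanished at infinitely many points of $\Gamma$, it would vanish identically. By the invariance, and since $v$ is even, so would $\omega\wedge(v(\eta+\zeta)-v(\zeta))$. The normal of $\Gamma$ would then be everywhere parallel to $\omega$, which is impossible for a closed curve.

Suppose that $\zeta_1=0$. Then $\Phi=\eta_1(\ip\eta^{-2}-\ip{\eta+\zeta}^{-2})$, and $\Sigma$ lies on the line $\eta_2=-\zeta_2/2$. If it were infinite, the rational function $\omega\wedge(v(\eta)-v(\zeta))$ would vanish on the whole line. Letting $\eta_1\to\infty$ gives $\omega=\pm e_1$. But $v_2(\eta)=\eta_1\zeta_2\ip\eta^{-4}$ does not vanish on that line.

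We now use three facts about semi-algebraic sets \cite[Chs.~2 and 9]{BCR}. Sets defined from them by quantifiers are semi-algebraic. The members of a semi-algebraic family have a bounded number of components. A positive semi-algebraic function of $M$ is bounded below by a power of $1/M$ for large $M$.

Let $l(\epsilon,M)$ be the supremum, over $\zeta$ and $\omega$, of the lengths of intervals contained in a coordinate projection of $\Sigma$. For fixed $M$, $l(\epsilon,M)\to0$ as $\epsilon\to0$. Otherwise, by compactness, a projection of some $\Sigma(\zeta,\omega,0,M)$ would contain an interval. So $\sup\{\epsilon:l(\epsilon,M)\le M^{-20}\}$ is a positive semi-algebraic function of $M$, and it exceeds $M^{-C_*}$ for large $M$. Since the projections consist of boundedly many intervals, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:TT}}
Let $\kappa=\theta/(2C_*)$ and $M=T^\kappa$. We have $|n|\la|a\wedge p|^{1/2}\cdot\rho|a\wedge p|^{1/2}$. If $R\ge M$, Lemma \ref{lem:schur} gives the factor $R^{1/2-\sigma}\le M^{-0.18}$. For the part $n\,\varphi(M\,a\wedge p)$ of the symbol it gives the factor $M^{-1/2}$. So we may assume $R\le M$, and consider the operator
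\[
\mathcal Th(\xi)=\int\chi_T\,e^{-it\tau}\int e^{it\Phi}\,U(\xi,\zeta)\,\wh h(\zeta)\,d\zeta\,dt,\qquad U=n\,\big(1-\varphi(M\,a\wedge p)\big)\,\wh g_R(\xi-\zeta).
\]
Here $|\partial_\zeta^\alpha U|\lesssim\e M^{2+2|\alpha|}$. On the support of $U$ we have $|a\wedge p|\ge1/M$ and $|\eta|,|\zeta|\le M$. If also $|\Phi|\lesssim T^{-\theta}$, then Lemma \ref{lem:null}(2), applied with both $(a,p)$ and $(a',p')$, gives
\begin{equation}\label{grad}
|v(\eta)-v(\zeta)|\ge M^{-4},\qquad|v(\eta)-v(\xi)|\ge M^{-4}.
\end{equation}

Let $\wt\eta=\wt\xi-\zeta$, and let $\wt\Phi$ be the resonance function of $(\wt\eta,\zeta)$. The kernel of $\mathcal{TT}^*$ is
\[
\mathcal K(\xi,\wt\xi)=\iint\chi_T(t)\chi_T(\wt t\,)\,e^{-i\tau(t-\wt t)}\int e^{i(t\Phi-\wt t\,\wt\Phi)}\,U(\xi,\zeta)\overline{U(\wt\xi,\zeta)}\,d\zeta\,dt\,d\wt t .
\]
Put $V=\nabla_\zeta\Phi\wedge\nabla_\zeta\wt\Phi=(v(\zeta)-v(\eta))\wedge(v(\zeta)-v(\wt\eta))$. The gradient of the phase in $\zeta$ has size $\gtrsim T|V|$. By Lemma \ref{lem:ibp} with $\ell=T^{1/4}$, we may insert $\varphi(T^{1/4}V)$ at a negligible cost. We then perform the two time integrals, which produce rapidly decaying functions of $T(\Phi-\tau)$ and $T(\wt\Phi-\tau)$. With $k_T(y)=T\ip{Ty}^{-10}$ we get
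\[
\int|\mathcal K|\,d\wt\xi\lesssim\e^2M^4\int k_T(\Phi-\tau)\int k_T(\wt\Phi-\tau)\,\mathbf 1_{|V|\le2T^{-1/4}}\,d\wt\eta\,d\zeta+\e^2T^{-10}.
\]
Both integrals are restricted to the supports of the amplitudes and to $|\Phi|,|\wt\Phi|\lesssim T^{-\theta}$.

Let $\omega$ be the direction of $v(\zeta)-v(\eta)$. By \eqref{grad}, $\wt\eta$ lies in $\Sigma(\zeta,\omega,T^{-\theta/2},M)$, and $T^{-\theta/2}=M^{-C_*}$. The level sets of $\wt\Phi$ are algebraic curves of bounded degree. By Lemma \ref{lem:curv} and \eqref{crofton}, they meet $\Sigma$ in length $\lesssim M^{-20}$. The coarea formula and \eqref{grad} thus bound the inner integral by $CM^{-16}$. In the same way, the outer integral costs a factor $CM^5$. Since $\mathcal K$ is Hermitian, Schur's test gives $\norm{\mathcal T}^2\lesssim\e^2M^{-7}$. This proves the proposition.\qed

\section{Low Frequencies and Pointwise Asymptotics}\label{sec:low}
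\subsection{Proof of \eqref{lowfreq}}
The weight $\ip x^{2\sigma}$ is an $A_2$ weight, so the $P_A$ are uniformly bounded on $Z$. By interpolation with \eqref{weight}, it suffices to prove
\begin{equation}\label{low}
\norm{P_Af_T}_Z\la\e^2A^{0.48},\qquad A\le1 .
\end{equation}

Let first $A\le1/T$, or let $T$ be bounded. For $|\xi|\sim A$ we have $|m|\lesssim A^2$ and $|\nabla_\xi m|\lesssim A$ at fixed $\eta$. Also $\norm q_{L^2}\lesssim\e$ and $\norm{xq}_{L^2}\lesssim\e T$. Hence $|\wh f_T|\lesssim\e^2A^2T$ and $|\nabla\wh f_T|\lesssim\e^2AT$. This gives $\norm{\ip xP_Af_T}_{L^2}\lesssim\e^2A$.

Now let $A\ge1/T$ with $T$ large. By \eqref{moment}, $P_Af_T$ is concentrated on the scale $T$. Repeat the decomposition of Section \ref{sec:I} with $R_*=T$. Then $P_Af_T$ is the sum of the time integrals of the principal and secondary terms of the blocks $(A,L)$, and of a remainder. The remainder has $L^2$ norm $\la\e^2AT^{-\sigma}$. For the basic cases and for the blocks with $TAL^2\le1$ this was shown above. For the mixed term it follows from Lemma \ref{lem:schur}, since $|n\varphi_A(\xi)|\la A\rho|a\wedge p|^{1/2}$.

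The principal and secondary terms are explicit integrals in $t$ and $p$, which we differentiate in $\xi$ at fixed $p$. On the block we have $\nabla_\xi\Phi=O(K^2)$ and $\nabla_\xi^2\Phi=O(K)$, and higher derivatives are bounded. Moreover $TK^2\ge1/A$ and $TK^3\ge1$. So each derivative costs a factor $\lesssim R:=\max(R_2,TK^2)$, and the term is concentrated on the scale $R\la T$. It follows that the remainder is concentrated on a scale $\la T$. By \eqref{conc} its $Z$ norm is $\la\e^2A$.

By \eqref{principal}, the integral of a principal term has $L^2$ norm $\la\e^2S\max(R_2,T\gamma)^{-\sigma}$. Since $\gamma\le K^2$, its $Z$ norm is $\la\e^2S(K^2/\gamma)^\sigma$. For a secondary term $R=TK^2$, and by \eqref{secondary} the $Z$ norm is $\la\e^2(A/e)K^{2\sigma}$. Now \eqref{num} gives \eqref{low}. This completes the proof of Proposition \ref{prop:weight}.\qed

\subsection{Decay of the Nonlinear Part}
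Let $h=\ip D^s(q_+-q_0)$. By \eqref{weight} and \eqref{lowfreq}, $\norm{P_Ah}_Z\lesssim\e^2\min(A,1)^{2/5}$. We claim that for $t\ge1$
\begin{equation}\label{nl}
\norm{\ip D^{-s}e^{it\Lambda}h}_{L^\infty}\lesssim\e^2t^{-0.67}.
\end{equation}
Together with \eqref{main2}, this gives the bound on $q-e^{it\Lambda}q_0$ in Theorem \ref{thm}.

Take $T\sim t$. Frequencies $A\ge\Omega$ are negligible because of the factor $\ip D^{-s}$. By \eqref{Linf}, frequencies $A\le t^{-1/3}$ contribute at most $C\e^2\sum A^{5/3+2/5}\lesssim\e^2t^{-0.68}$. For the other $A$, write $P_A=\wt P_AP_A$ with a slightly wider projection $\wt P_A$. Consider $\wt P_Ah_R$, where $h_R=Q_RP_Ah$ has $L^2$ norm $\lesssim\e^2A^{2/5}R^{-\sigma}$.
\begin{itemize}
\item If $R\le(At)^{1/2}$, then \eqref{disp} gives a bound $\la\e^2A^{-1/10}t^{-5/6}R^{0.32}\la\e^2t^{-0.673}$.
\item If $(At)^{1/2}\le R\le t$, put $\lambda=t^{\delta-1}R$. We have $R\ge1/A$, $A\le\lambda R$ and $1\le\lambda R^2$. So Lemma \ref{lem:ibp} with $\ell=R$ restricts the Fourier integral for the value at $x$ to $|v(\eta)+x/t|\lesssim\lambda$. By Lemma \ref{lem:meas}, this set has measure
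\[
\la\min(A^2,\lambda^{3/2}/A)\le A^2(\lambda/A^2)^{2\sigma}.
\]
The Cauchy--Schwarz inequality gives a bound $\la\e^2A^{1-2\sigma+2/5}t^{-\sigma}\la\e^2t^{-\sigma}$.
\item If $R\ge t$, Bernstein's inequality gives a bound $\la\e^2R^{-\sigma}$.
\end{itemize}
Summing over $A$ and $R$ proves \eqref{nl}.

\subsection{The Linear Part}
We have $\Lambda(\xi)=\xi_1-\xi_1|\xi|^2+O(|\xi|^5)$, and
\[
2\xi_1|\xi|^2=(\xi_1+\xi_2/\sqrt3)^3+(\xi_1-\xi_2/\sqrt3)^3 .
\]
The latter is the change of variables that symmetrizes the Zakharov--Kuznetsov equation \cite{GrH}. It shows that the kernel of the multiplier $e^{it(\xi_1-\xi_1|\xi|^2)}$ is $t^{-2/3}\mathcal A((x+te_1)/t^{1/3})$.

Let $r=t^{-1/3+1/20}$. By \eqref{disp} and its proof, frequencies $\gtrsim r$ contribute $O(\e r^{-1/2}t^{-5/6})=O(\e t^{-0.69})$, both to $e^{it\Lambda}q_0$ and to the main term of \eqref{airy}. At frequencies $\lesssim r$ the two differ by $O(\e r^2(r+tr^5))=O(\e t^{-0.85})$. This proves \eqref{airy}, and completes the proof of Theorems \ref{thm} and \ref{thm0}.\qed

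\section{Useful Lemmata}\label{sec:aux}
In this section all frequencies are $\lesssim\Omega$, and $k_T(y)=T\ip{Ty}^{-10}$.

\subsubsection*{Level Sets and a Schur Lemma}
If $\Gamma$ is a plane algebraic curve of bounded degree, then almost every horizontal or vertical line meets it in boundedly many points. Hence for $\phi\ge0$
\begin{equation}\label{crofton}
\int_\Gamma\phi\,d\mathcal H^1\lesssim\int\sup_{\eta_2}\phi\,d\eta_1+\int\sup_{\eta_1}\phi\,d\eta_2 .
\end{equation}

\begin{lemma}\label{lem:dos}
For all $\xi$ and all $\tau\in\R$ we have $\int k_T(\Phi-\tau)\,|a||p|\,dp\la1$.
\end{lemma}
\begin{proof}
Put $c=\Lambda(\xi)+\tau$ and, in complex notation, $p^2=re^{i\phi}$. Expanding the first line of \eqref{Theta}, we find
\[
P:=\ip\eta^2\ip\zeta^2(\Phi-\tau)=c_0-c(r^2+2r)+dr\cos(\phi-\phi_0),\qquad d=2|a||1-ca|,
\]
where $c_0$ and $\phi_0$ do not depend on $p$. Note that $\max(|c|,d)\ga|a|$, and that $dp$ is comparable to $dr\,d\phi$. Since $\tau$ is arbitrary, it suffices to show that
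\[
\iint_{|P|\le\epsilon}r^{1/2}\,dr\,d\phi\la\epsilon/|a|\qquad\text{for }\epsilon=C\Omega^4/T.
\]
If $d\le|c|$, this follows from $|\partial_rP|\ge|c|$.

If $d\ge|c|$, let $P_\pm(r)=c_0-c(r^2+2r)\pm dr$. For fixed $r$, the set of admissible $\phi$ has measure
\[
\lesssim\frac{\epsilon}{\sqrt{(|P_+|+\epsilon)(|P_-|+\epsilon)}}\lesssim\frac\epsilon{\sqrt{dr}}\sum_\pm(|P_\pm|+\epsilon)^{-1/2},
\]
because $P_+-P_-=2dr$. Each $P_\pm$ has degree at most two, and one of its non-constant coefficients is $\gtrsim d$. So $|\{r\lesssim\Omega^2:|P_\pm|\le y\}|\la(y/d)^{1/2}$. Summing over dyadic $y\ge\epsilon$ gives $\int(|P_\pm|+\epsilon)^{-1/2}dr\la d^{-1/2}$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:schur}
Let $\chi$ be supported in $[T/2,2T]$ with $|\chi^{(j)}|\lesssim T^{-j}$, and let $g_1,g_2$ be independent of time. Then
\begin{equation}\label{bil}
\norm{\chi B_n(g_1,g_2)}_{L^2L^2}^2\la\iint\frac{|n|^2}{|a||p|}\,|\wh g_1(\eta)|^2|\wh g_2(\zeta)|^2\,d\eta d\zeta .
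\end{equation}
If $|n|\le\rho|a\wedge p|^{1/2}$, if $g_1$ is supported in $|x|\le R$ with $R\ge1$, and if $|\tau|\le3T^{-\theta}$, then
\[
\Big\|\int\chi e^{-it\tau}B_n(g_1,g_2)\,dt\Big\|_{L^2}+\norm{\chi B_n(g_1,g_2)}_{L^2L^2}\la R^{1/2}\norm{g_1}_{L^2}\norm{g_2}_{L^2}.
\]
\end{lemma}
\begin{proof}
The space-time Fourier transform of $\chi B_n(g_1,g_2)$ is bounded by $C\int k_T(\Phi-\tau)|n||\wh g_1||\wh g_2|\,d\eta$. Apply the Cauchy--Schwarz inequality with the weight $|a||p|$, use Lemma \ref{lem:dos}, and integrate in $\tau$ and $\xi$. This gives \eqref{bil}, and with it the bound in $L^2L^2$.

For fixed $\tau$, the region $|\Phi|\ge4T^{-\theta}$ is negligible. By duality we must estimate
\[
\iint_{|\Phi|\le4T^{-\theta}}k_T(\Phi-\tau)\,\rho|a\wedge p|^{1/2}\,|\wh g_1(\eta)||\wh g_2(\zeta)||h(\xi)|\,d\eta d\zeta .
\]
By Lemma \ref{lem:null}(3), the domain is covered by the two regions where $|v(\eta)-v(\zeta)|\ga\rho^2$ and where $|v(\eta)-v(\xi)|\ga\rho^2$. In the first region we use $|a\wedge p|=|a'\wedge p'|\le|a'||p'|$. The square of the integral is then $\la$
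\[
\iint k_T(\Phi-\tau)|v(\eta)-v(\zeta)|\,|\wh g_1(\eta)|^2|h(\xi)|^2\,d\eta d\xi\ \cdot\iint k_T(\Phi-\tau)|a'||p'|\,|\wh g_2(\zeta)|^2\,d\eta d\zeta .
\]
The second factor is $\la\norm{g_2}_{L^2}^2$, by Lemma \ref{lem:dos} with $-\zeta$ in place of $\xi$. In the first factor we apply the coarea formula at fixed $\xi$. On each level set $\Gamma$ of $\Phi$, \eqref{crofton} and the one-dimensional Sobolev inequality give
\[
\int_\Gamma|\wh g_1|^2\,d\mathcal H^1\lesssim\norm{\wh g_1}_{L^2}\norm{\nabla\wh g_1}_{L^2}\lesssim R\norm{g_1}_{L^2}^2 .
\]
In the second region we exchange the roles of $\zeta$ and $-\xi$.
\end{proof}

\subsubsection*{Frequencies with a Given Group Velocity}
\begin{lemma}\label{lem:meas}
For $\lambda\ge1/T$ and fixed $\zeta$, let $\mathcal V=\{\eta:|v(\eta)-v(\zeta)|\le\lambda\}$. Then
\[
\int_{\mathcal V}|a||p|\,d\eta\la\lambda^2,\qquad|\mathcal V\cap\{|\eta|\sim A\}|\la\lambda^{3/2}/A .
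\]
\end{lemma}
\begin{proof}
In complex notation let $\eta^2=re^{i\phi}$, $r_0=|\zeta|^2$, $v_0=v(\zeta)$ and $w(r)=1-v_0(1+r)^2$. By \eqref{v}, $w(r_0)=\zeta^2$, and $|\eta^2-w(r)|\la\lambda$ on $\mathcal V$. This has three consequences on $\mathcal V$:
\begin{itemize}
\item $4|a||p|=|\eta^2-\zeta^2|\la|r-r_0|+\lambda$;
\item for fixed $r$, $\phi$ lies in an arc of length $\la\lambda/(r+\lambda)$;
\item $\big||w(r)|^2-r^2\big|\la\lambda(r+\lambda)$.
\end{itemize}
With $z=1+r$ and $z_0=1+r_0$, a computation gives
\[
|w(r)|^2-r^2=z(z-z_0)P(z),\qquad P(z)=|v_0|^2(z^2+z_0z)-2/z_0 .
\]
On $1\le z\lesssim\Omega^2$ either $|P|\ge1/z_0$ throughout, or $P'\ge|v_0|^2\ga1$. In both cases $|\{|P|\le\epsilon\}|\la\epsilon$ for all $\epsilon>0$.

Decompose dyadically according to $r+\lambda\sim x$ and $|r-r_0|+\lambda\sim y$. If $y\lesssim\lambda$, the admissible $r$ have measure $\lesssim\lambda$. Otherwise they satisfy $|P|\la\lambda x/y$. In both cases their measure is $\la\lambda x/y$. Each piece therefore contributes $\la y\cdot(\lambda/x)\cdot(\lambda x/y)=\lambda^2$ to the integral, and there are $O(\log^2T)$ pieces.

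The second bound is trivial if $\lambda\ge A^2$. Otherwise one of $|z-z_0|$ and $|P(z)|$ is $\la\lambda^{1/2}A$. So the measure is $\la(\lambda/A^2)\lambda^{1/2}A$.
\end{proof}

\subsubsection*{H\"older Estimates and Integration by Parts}
Let $\norm n_{S^\infty}$ be the $L^1$ norm of the inverse Fourier transform of $n(\eta,\zeta)$. It is invariant under linear changes of variables. So a symbol of size $B$ supported in a block has $\norm n_{S^\infty}\la B$. Writing the bilinear operator as a superposition of products of translates, we obtain
\begin{equation}\label{holder}
\norm{e^{it\Lambda}B_n(g_1,g_2)}_{L^r}\lesssim\norm n_{S^\infty}\norm{e^{it\Lambda}g_1}_{L^{r_1}}\norm{e^{it\Lambda}g_2}_{L^{r_2}},\qquad\frac1r=\frac1{r_1}+\frac1{r_2}.
\end{equation}

\begin{lemma}\label{lem:ibp}
Let $\Psi$ be real and $U$ compactly supported. Suppose that on the support of $U$ we have $|\partial^\alpha U|\lesssim B\ell^{|\alpha|}$ for all $\alpha$, and $|\partial^\alpha\Psi|\lesssim\Xi\ell^{|\alpha|-1}$ for $|\alpha|\ge2$. Then for every $j$
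\[
\Big|\int e^{i\Psi}U\big(1-\varphi(\nabla\Psi/\Xi)\big)\Big|\lesssim_jB\,|\operatorname{supp}U|\,(\ell/\Xi)^j .
\]
If $|\nabla\Psi|\gtrsim\Xi$ on the support of $U$, the same holds without the cutoff.
\end{lemma}
\begin{proof}
Integrate by parts $j$ times with the vector field $|\nabla\Psi|^{-2}\nabla\Psi\cdot\nabla$. Each step gains a factor $\ell/\Xi$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. 145 (2001).
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{Bo} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations}, Geom. Funct. Anal. 3 (1993).
\bibitem{Ch} J. G. Charney, \emph{On the scale of atmospheric motions}, Geofys. Publ. 17 (1948).
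\bibitem{CNQ} C. Connaughton, S. Nazarenko and B. Quinn, \emph{Rossby and drift wave turbulence and zonal flows: the Charney--Hasegawa--Mima model and its extensions}, Phys. Rep. 604 (2015).
\bibitem{DIP} Y. Deng, A. D. Ionescu and B. Pausader, \emph{The Euler--Maxwell system for electrons: global solutions in 2D}, Arch. Ration. Mech. Anal. 225 (2017).
\bibitem{DIPP} Y. Deng, A. D. Ionescu, B. Pausader and F. Pusateri, \emph{Global solutions of the gravity-capillary water-wave system in three dimensions}, Acta Math. 219 (2017).
\bibitem{EW} T. M. Elgindi and K. Widmayer, \emph{Long time stability for solutions of a $\beta$-plane equation}, Comm. Pure Appl. Math. 70 (2017).
\bibitem{GZ} J. Geng and G. Zhou, \emph{Quasi-periodic traveling waves for the quasi-geostrophic equation on the $\beta$-plane}, arXiv:2612.16460.
\bibitem{GMS} P. Germain, N. Masmoudi and J. Shatah, \emph{Global solutions for the gravity water waves equation in dimension 3}, Ann. of Math. 175 (2012).
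\bibitem{GrH} A. Gr\"unrock and S. Herr, \emph{The Fourier restriction norm method for the Zakharov--Kuznetsov equation}, Discrete Contin. Dyn. Syst. 34 (2014).
\bibitem{GH} B. Guo and Y. Han, \emph{Existence and uniqueness of global solution of the Hasegawa--Mima equation}, J. Math. Phys. 45 (2004).
\bibitem{GPW} Y. Guo, B. Pausader and K. Widmayer, \emph{Global axisymmetric Euler flows with rotation}, Invent. Math. 231 (2023).
\bibitem{HM} A. Hasegawa and K. Mima, \emph{Pseudo-three-dimensional turbulence in magnetized nonuniform plasma}, Phys. Fluids 21 (1978).
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
\bibitem{LR} V. D. Larichev and G. M. Reznik, \emph{Two-dimensional solitary Rossby waves}, Dokl. Akad. Nauk SSSR 231 (1976).
\bibitem{LG} M. S. Longuet-Higgins and A. E. Gill, \emph{Resonant interactions between planetary waves}, Proc. Roy. Soc. London A 299 (1967).
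\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.
\bibitem{Pau} L. Paumond, \emph{Some remarks on a Hasegawa--Mima--Charney--Obukhov equation}, Phys. D 195 (2004).
\bibitem{Ped} J. Pedlosky, \emph{Geophysical Fluid Dynamics}, 2nd ed., Springer, 1987.
\bibitem{PW} F. Pusateri and K. Widmayer, \emph{On the global stability of a beta-plane equation}, Anal. PDE 11 (2018); arXiv:1610.03479.
\bibitem{RT} X. Ren and G. Tian, \emph{Global solutions to the Euler--Coriolis system}, arXiv:2405.18390.
\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985).
\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{ZP} V. E. Zakharov and L. I. Piterbarg, \emph{Canonical variables for Rossby waves and plasma drift waves}, Phys. Lett. A 126 (1988).
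\end{thebibliography}

\end{document}
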